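\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\ft{\mathfrak{t}}\def\fn{\mathfrak{n}}
\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}\def\cZ{\mathcal{Z}}\def\cR{\mathcal{R}}
\def\sa{\mathsf{a}}\def\ssb{\mathsf{b}}\def\ssc{\mathsf{c}}\def\sd{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ind}{Ind}
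\DeclareMathOperator*{\Av}{Av}
\def\Vect{\mathrm{Vec}}\def\cond{/\!\!/}

\title{Fusion rules for affine orbifolds and inner orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $S$-matrix and the fusion rules of $L_{\fg}(k,0)^G$ for every simple Lie algebra $\fg$, every positive integer $k$ and every finite automorphism group $G$. We also determine the modular tensor category of $V^G$ for every strongly rational vertex operator algebra $V$ and every finite group $G$ of inner automorphisms.
\end{abstract}

\section{Introduction}

Let $L_2=\Z\alpha$ with $(\alpha,\alpha)=2$. Dong, Jiang, Jiang, Jiao and Yu \cite{DJJJY} computed the fusion rules of $V_{L_2}^{A_4}$, and Liao \cite{Lia} computed those of $V_{L_2}^{S_4}$. The modules and the rationality of $V_{L_2}^{A_5}$ are treated in \cite{WZ,X}. These three algebras are the exceptional cases in the classification at $c=1$ (see \cite{GRa}), and their modular data appear in the physics literature \cite{DVVV,CD}. Riesen \cite{R} has now shown that every finite orbifold of a strongly rational vertex operator algebra is strongly rational, so one can ask for the fusion rules in general.

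The algebra $V_{L_2}$ is the affine vertex operator algebra $L_{sl_2}(1,0)$, and all its automorphisms are inner. We extend the theorem of \cite{DJJJY} in both directions.
\begin{enumerate}
\item Theorem \ref{affine} gives a closed formula for the $S$-matrix and the fusion rules of $L_{\fg}(k,0)^G$. The simple Lie algebra $\fg$, the level $k\geq1$ and the finite group $G\subset\Aut(\fg)$ are arbitrary.
\item Theorem \ref{category} treats any strongly rational $V$ and any finite group $G$ of inner automorphisms. The category of $V^G$-modules is an explicit simple current extension of the product of the category of $V$-modules with that of a twisted quantum double $D^\omega(\Gamma)$. Here $\Gamma$ is the preimage of $G$ in a compact group attached to $V_1$, and $\omega$ is the restriction of the level.
\end{enumerate}
In particular, three formulas give the fusion rules of $V_{L_2}^G$ for all finite $G$ (Theorem \ref{rankone}). We do not treat outer automorphisms of a general $V$.

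The closest predecessor of the first result is due to Kac and Todorov \cite{KT}, who found the modular transformations for groups of inner automorphisms under a non-exceptionality assumption. Groups of order two are studied in \cite{BFS}, the case $L_{sl_2}(k,0)^{\Z_3}$ in \cite{Wa}, and the transformation between twisted and untwisted affine modules in \cite{DL}. The reduction of the $S$-matrix of $V^G$ to twisted trace functions is in \cite{DRX2}. What we add is one formula for every commuting pair of automorphisms, including outer pairs and inner pairs that lie in no torus. The main tool is the twining character formula of \cite{FSS,FRS}. Comparison with level zero fixes all phases, so no case analysis is needed.

For the second result, it is known that holomorphic orbifolds are described by twisted doubles \cite{Ki,DNR}. Gannon and Riesen \cite{GRi} proved the analogue when all irreducible $V$-modules are $G$-stable simple currents. These general theorems assert the existence of a cocycle. The expectation that the cocycle is the restriction of the level goes back to Dijkgraaf and Witten \cite{DW}. Mason and Ng \cite{MN} conjectured the answer for $V_{L_2}^G$ and proved it for cyclic $G$. The difficulty is that conformal weights only give the cocycle on cyclic subgroups, which in general do not detect $H^3$. We therefore consider all finite subgroups of the compact group at once and use Feshbach's transfer method \cite{F1,F2}.

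Section 2 collects the known results that we use. Section 3 treats the twisted trace functions of affine vertex operator algebras, and Section 4 the module categories of inner orbifolds. The fusion rules are in Section 5. A cohomological lemma is proved in the appendix.

\section{Basics}

We write $e(s)=e^{2\pi is}$ and $q=e(\tau)$. Throughout, $V$ is \emph{strongly rational}, that is, simple, self-dual, rational, $C_2$-cofinite and of CFT type. Its central charge is $c_V$, and its modules form a modular tensor category $\cC_V$ \cite{H}. The group $G\subset\Aut(V)$ is finite. As in \cite{DJJJY}, on a $g$-twisted module we have $Y_M(v,z)=\sum_{n\in s+\Z}v_nz^{-n-1}$ when $gv=e(s)v$.

\begin{theorem}[\cite{CM,Mc2}, {\cite[Theorem 1.4]{R}}]
The algebra $V^G$ is strongly rational, and $V$ is $g$-rational for all $g\in G$.
\end{theorem}

The preprint \cite{R} is needed only for non-solvable groups.

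\begin{definition}
Let $M$ be an irreducible $g$-twisted module. A \emph{lift} of $h\in C_G(g)$ is an invertible operator $\tilde h$ on $M$ with $\tilde hY_M(v,z)\tilde h^{-1}=Y_M(hv,z)$. The elements having a lift form a group $G_M$, and the lifts form a central extension $\tilde G_M$ of $G_M$ by $\C^\times$. A \emph{label} is a triple $(g,M,\chi)$, with $M$ taken up to isomorphism, where $\chi$ is the character of an irreducible $\tilde G_M$-module $W_\chi$ on which $\C^\times$ acts by scalar multiplication. We put $M_\chi=\Hom_{\tilde G_M}(W_\chi,M)$.
\end{definition}

\begin{theorem}[\cite{Ki,Mc1,CKM,DRX1}]\label{crossed}
(1) The modules for the algebra $V$ in $\cC_{V^G}$ form a faithfully graded $G$-crossed braided fusion category $\cT(G)=\bigoplus_{g\in G}\cT_g$. Here $\cT_g$ consists of the $g$-twisted modules and $\cT_1=\cC_V$. An element $h$ acts by replacing $Y_X(v,z)$ with $Y_X(h^{-1}v,z)$. The tensor product $X\otimes Y$ is a quotient of $X\boxtimes_{V^G}Y$, and the crossed braiding is induced by the braiding $\cR$ of $\cC_{V^G}$. For a subgroup $H$, the category $\cT(H)$ is the part of $\cT(G)$ supported on $H$.

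(2) The functor $X\mapsto X^G$ is a braided equivalence from the equivariantization $\cT(G)^G$ to $\cC_{V^G}$.

(3) The map $(g,M,\chi)\mapsto M_\chi$ induces a bijection from $G$-orbits of labels to isomorphism classes of irreducible $V^G$-modules.
\end{theorem}

Put $F_M(v,\tilde h,\tau)=\tr_Mo(v)\tilde hq^{L(0)-c_V/24}$. Square brackets refer to Zhu's second vertex operator algebra structure on $V$ \cite{Z}.

\begin{theorem}[\cite{DLM}]\label{modular}
Let $M$ be an irreducible $g$-twisted module, $\tilde h$ a lift of $h$, and $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$. There are constants $\sigma_{M,N}$, independent of $v$, such that
\[
F_M(v,\tilde h,\sigma\tau)=(c\tau+d)^{\mathrm{wt}[v]}\sum_N\sigma_{M,N}F_N(v,f_N,\tau).
\]
Here $N$ runs over the irreducible $g^ah^{-c}$-twisted modules on which $g^{-b}h^d$ has a lift, and $f_N$ is a chosen lift. In particular, $\tau\mapsto-1/\tau$ takes the pair $(g,h)$ to $(h^{-1},g)$.
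\end{theorem}

We have translated the statement to our convention for twisted modules. The case $g=h=1$, $\tau\mapsto-1/\tau$ defines the $S$-matrix.

\begin{theorem}[\cite{Z,H,DLN}]\label{verlinde}
The trace functions of the irreducible $V$-modules are linearly independent, and $S$ is symmetric and unitary. With $0$ denoting $V$, the fusion rules are $N_{\sa,\ssb}^{\ssc}=\sum_{\sd}S_{\sa,\sd}S_{\ssb,\sd}\overline{S_{\ssc,\sd}}/S_{0,\sd}$.
\end{theorem}

For $a,b\in V_1$ write $a(1)b=\langle a,b\rangle\mathbf 1$ and $\kappa(a)=\langle a,a\rangle/2$. Suppose that $a(0)$ is semisimple and $e(a(0))$ has finite order. For a $V$-module $M$, let $M^a$ be the space $M$ with vertex operators $Y_M(\Delta(-a,z)v,z)$, where
\[
\Delta(a,z)=z^{a(0)}\exp\Big(\sum_{n\geq1}\frac{a(n)}{-n}(-z)^{-n}\Big).
\]

\begin{proposition}[\cite{L1,L2}]\label{li}
The module $M^a$ is $e(a(0))$-twisted, and it is irreducible if $M$ is. On it $L(0)$ acts as $L(0)-a(0)+\kappa(a)$. If $b\in V_1$ commutes with $a$, then $b(0)$ acts as $b(0)-\langle a,b\rangle$. If $e(a(0))=1$ on $V$, then $V^a$ is a simple current and $V^a\boxtimes M\cong M^a$.
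\end{proposition}

Finally we fix some categorical notation; see \cite{DGNO}. Let $I$ be a group of invertible objects with trivial self-braiding in a braided fusion category $\mathcal B$. They span a Tannakian subcategory, and their sum is its regular algebra. This commutative algebra is unique up to isomorphism. We write $\mathcal B\cond I$ for the braided category of its modules in the centralizer of $I$.

For a normalized $3$-cocycle $\omega$ on a group $\Gamma$, let $\Vect_\Gamma^\omega$ be the category of $\Gamma$-graded spaces with associator $\omega(x,y,w):x(yw)\to(xy)w$. For finite $\Gamma$ its center $\cZ(\Vect^\omega_\Gamma)$ is the category of $D^\omega(\Gamma)$-modules. Put
\[
\omega_z(x,y)=\omega(z,x,y)\,\omega(x,y,z)\,\omega(x,z,y)^{-1}.
\]
An invertible object of the center is a pair $(z,\epsilon)$, where $z\in\Gamma$ is central and the scalars $\epsilon(x):xz\to zx$ form a half-braiding. Its self-braiding is $\epsilon(z)$. The half-braiding condition and the product are
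\begin{equation}\label{center}
\epsilon(x)\epsilon(y)=\omega_z(x,y)\epsilon(xy),\qquad
(z,\epsilon)(z',\epsilon')=\big(zz',\ x\mapsto\epsilon(x)\epsilon'(x)\omega_x(z,z')\big).
\end{equation}

\section{The vertex operator algebra $L_{\fg}(k,0)^G$}

In this section $V=L_{\fg}(k,0)$, so that $\Aut(V)=\Aut(\fg)$. The invariant form $(\ ,\ )$ on $\fg$ gives long roots square length $2$, and $h^\vee$ is the dual Coxeter number. We fix commuting elements $g,h\in G$.

\subsection{Realizations of the twisted modules}

Choose a Cartan subalgebra $\ft$ of the reductive algebra $\fg^{\langle g,h\rangle}$, and let $r=\dim\ft\geq0$. Let $\ft_\Q$ and $\ft_\R$ consist of the elements with rational and real eigenvalues on $\fg$. The centralizer $\fh$ of $\ft$ in $\fg^g$ is a Cartan subalgebra of $\fg^g$ (cf.\ \cite[Lemma 8.1]{K}), and $\fh^h=\ft$. Choose $x_0\in\ft_\R$ on which no nonzero $\ft$-weight of $\fg$ vanishes.

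Let $\hat\fg[g]$ be spanned by a central element $\mathbf k$, a derivation $\mathbf d$, and the modes $u(n)$ with $u\in\fg$, $n\in\Q$ and $gu=e(n)u$. The brackets are
\[
[u(m),v(n)]=[u,v](m+n)+m(u,v)\delta_{m+n,0}\mathbf k,\qquad[\mathbf d,u(n)]=nu(n).
\]
This is an affine Kac--Moody algebra with Cartan subalgebra $\fh\oplus\C\mathbf k\oplus\C\mathbf d$ \cite[Chapter 8]{K}. Its negative part $\fn_-$ is spanned by the $u(n)$ with $n<0$ and the $u(0)$ of negative $x_0$-weight. The automorphism $h:u(n)\mapsto(hu)(n)$ preserves the triangular decomposition, so it permutes the simple roots.

We normalize highest weights and the Weyl vector $\rho$ to vanish on $\mathbf d$. We have $\rho(\mathbf k)=h^\vee$. The restriction of a weight $\xi$ to $\fh$ is written $\bar\xi$ and is identified with an element of $\fh$. If $\xi$ is integral and $h$-fixed, then $\bar\xi\in\ft_\Q$.

The irreducible $g$-twisted $V$-modules are the integrable highest weight modules $L(\Lambda)$ of level $k$ \cite{L1}. The element $h$ has a lift to $L(\Lambda)$ exactly when it fixes $\Lambda$. Let $P(g,h)$ be the set of these $\Lambda$, and let $h_\Lambda$ be the lift fixing the highest weight vector. Restriction identifies the lifts of $h$ with the operators implementing $h$ on the top level, which is an irreducible $\fg^g$-module. Thus the labels of the irreducible $V^G$-modules are finite-dimensional data.

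Let $W^h$ be the centralizer of $h$ in the Weyl group of $\hat\fg[g]$. It is a Coxeter group, generated by the longest elements attached to those $h$-orbits of simple roots that are of finite type \cite{FRS}. Let $\sgn$ be its sign character. The $h$-fixed part of the root lattice has as a basis the sums $\alpha_O$ over the $h$-orbits $O$ of simple roots. Define a character $\zeta$ of this lattice by
\[
\zeta(\alpha_O)=\text{the eigenvalue of $h^{|O|}$ on the root space of any root in $O$}.
\]

\begin{definition}
Let $\xi$ be an $h$-fixed integral weight of level $\ell>0$, and let $\nu\in\ft_\Q$. Put
\begin{equation}\label{Sigma}
\Sigma(\xi,\nu)=\Av_{w\in W^h}\ \sgn(w)\,\zeta(w\xi-\xi)\,e\big(-(\overline{w\xi},\nu)/\ell\big).
\end{equation}
\end{definition}

This average is a finite sum. Indeed, the translations in the Weyl group form an $h$-stable lattice spanning $\fh$. Its fixed sublattice $Q$ spans $\ft_\Q$ and has finite index in $W^h$. For $\beta\in Q$ we have $\overline{t_\beta w\xi}=\overline{w\xi}+\ell\beta$, and $t_\beta w\xi-\xi$ is a polynomial in $\beta$ with values in the root lattice. Since $\zeta$ has finite order, each factor in (\ref{Sigma}) is constant on the cosets $Q_1w$ of some sublattice $Q_1$ of finite index. We average over $Q_1\backslash W^h$.

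\subsection{Modular transformations of the twining characters}

For $x\in\ft$, $\Lambda\in P(g,h)$ and $\xi$ as above, put
\begin{align*}
\ch_\Lambda(x,\tau)&=\tr_{L(\Lambda)}h_\Lambda\,e(x(0))\,q^{L(0)-c_V/24},\\
\Theta_\xi(x,\tau)&=\sum_{w\in W^h}\sgn(w)\,\zeta(w\xi-\xi)\,e\big((\overline{w\xi},x)\big)\,q^{|\overline{w\xi}|^2/2\ell}.
\end{align*}
A prime denotes the corresponding object for the pair $(h^{-1},g)$, formed with the same $\ft$ and $x_0$. We also write
\[
(f|_{n,\ell}\,\sigma)(x,\tau)=(c\tau+d)^{-n}e\Big(-\frac{\ell c(x,x)}{2(c\tau+d)}\Big)f\Big(\frac{x}{c\tau+d},\sigma\tau\Big).
\]
Splitting $W^h$ into cosets of $Q_1$ expresses $\Theta_\xi$ as a finite combination of theta functions with rational characteristics. Hence a product $\Theta_{\xi_1}\Theta_{\xi_2}$ is fixed by $|_{r,\ell_1+\ell_2}\sigma$ for all $\sigma$ in a subgroup of finite index \cite[Chapter 13]{K}. Poisson summation on each coset gives
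\begin{equation}\label{poisson}
\Theta_\xi\Big(\frac x\tau,-\frac1\tau\Big)=C_0\,\ell^{-r/2}(-i\tau)^{r/2}e\Big(\frac{\ell(x,x)}{2\tau}\Big)\sum_{\nu\in\ft_\Q}\Sigma(\xi,\nu)\,e((\nu,x))\,q^{|\nu|^2/2\ell},
\end{equation}
where $C_0=[W^h:Q]/\mathrm{vol}(\ft_\R/Q)$ does not depend on $\xi$. The sum is supported on a lattice.

\begin{lemma}\label{twining}
There is a constant $m_\Lambda$ with $\ch_\Lambda=q^{m_\Lambda}\Theta_{\Lambda+\rho}/\Theta_\rho$. Moreover,
\[
\Theta_\rho=e((\bar\rho,x))\,q^{|\bar\rho|^2/2h^\vee}\det\big(1-h\,e(\mathrm{ad}\,x)\,q^{-\mathrm{ad}\,\mathbf d}\ \big|\ \fn_-\big).
\]
\end{lemma}

\begin{proof}
Extend $\zeta$ to an $h$-invariant character of the root lattice by choosing an $|O|$-th root of each $\zeta(\alpha_O)$. Let it act on root spaces by these scalars, and put $\dot h=h\zeta^{-1}$. Then $\dot h^{|O|}$ is trivial on the root spaces in $O$. So $\dot h$ permutes suitably scaled Chevalley generators, that is, it is a diagram automorphism. Put $A_\xi=\sum_{w\in W^h}\sgn(w)e^{w\xi-\xi}$. The twining character formulas \cite{FSS,FRS} state that
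\[
\sum_\beta\tr\big(\dot h\,|\,L(\Lambda)_{\Lambda+\beta}\big)e^\beta=\frac{A_{\Lambda+\rho}}{A_\rho},\qquad
\sum_\beta\tr\big(\dot h\,|\,U(\fn_-)_\beta\big)e^\beta=\frac1{A_\rho},
\]
where $\beta$ is $h$-fixed and $\dot h$ fixes the highest weight vector. Substitute $\zeta(\beta)e((\bar\beta,x))q^{-\beta(\mathbf d)}$ for $e^\beta$. The invariance of $|\bar\xi|^2+2\xi(\mathbf k)\xi(\mathbf d)$ under the Weyl group gives
\[
-(w\xi-\xi)(\mathbf d)=(|\overline{w\xi}|^2-|\bar\xi|^2)/2\ell .
\]
The first assertion follows because $L(0)+\mathbf d$ is a scalar on $L(\Lambda)$. The second follows from the symmetrization isomorphism $U(\fn_-)\cong S(\fn_-)$.
\end{proof}

\begin{lemma}\label{denominator}
There is a constant $C\neq0$ with
\[
\Theta_\rho(x/\tau,-1/\tau)=C(-i\tau)^{r/2}e\big(h^\vee(x,x)/2\tau\big)\,\Theta'_{\rho'}(x,\tau).
\]
\end{lemma}

\begin{proof}
Choose a basis of the orthogonal complement of $\ft$ in $\fg$ consisting of vectors $u$ with
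\[
gu=e(s)u,\qquad hu=e(t)u,\qquad[x,u]=\lambda(x)u\quad(x\in\ft),\qquad0\leq s,t<1.
\]
The triple $(s,t,\lambda)$ is never zero, since $\ft$ is its own centralizer in $\fg^{\langle g,h\rangle}$. With $\eta$ the Dedekind function, put
\[
\vartheta_u=\sum_{n\in\frac12-s+\Z}e\big(n(\lambda(x)+t+\tfrac12)\big)q^{n^2/2},\qquad
\Phi=\eta^{2r}\prod_u\frac{\vartheta_u}{\eta}.
\]
Call a function \emph{elementary} if it is a nonzero multiple of some $e((\mu,x)+m\tau)$. By the triple product identity, $\vartheta_u/\eta$ is an elementary function times
\[
\prod_{j\geq1}\big(1-e(t+\lambda(x))q^{j-s}\big)\big(1-e(-t-\lambda(x))q^{j-1+s}\big).
\]
The invariant form pairs the eigenvalues $(s,t,\lambda)$ with $(-s,-t,-\lambda)$. Hence $\Phi$ contains twice the factor of the determinant in Lemma \ref{twining} belonging to each negative mode. Each zero mode outside $\ft$ contributes once. The factors of zero modes with $\lambda=0$ are nonzero constants, and those of two opposite zero modes agree up to an elementary function. Therefore $\Theta_\rho^2/\Phi$ is elementary.

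We have $\sum_u\lambda(x)^2=2h^\vee(x,x)$. So $\Phi$, like $\Theta_\rho^2$, is fixed by $|_{r,2h^\vee}\sigma$ for $\sigma$ in a subgroup of finite index. An elementary function fixed by $|_{0,0}\sigma$ with $c\neq0$ is constant. Thus $\Theta_\rho^2$ is a nonzero multiple of $\Phi$, and likewise for the primed functions.

Under $(x,\tau)\mapsto(x/\tau,-1/\tau)$ the characteristic $(\frac12-s,\frac12+t)$ of $\vartheta_u$ becomes $(\frac12+t,s-\frac12)$. Modulo integers this is the characteristic of $u$ for the pair $(h^{-1},g)$. So $\Phi$ transforms into a nonzero multiple of $\Phi'$. Now take square roots.
\end{proof}

Let $S^{g,h}_{\Lambda,\Lambda'}$ be the constants of Theorem \ref{modular} for $\tau\mapsto-1/\tau$ and the lifts $h_\Lambda$ and $g_{\Lambda'}$, where $\Lambda\in P(g,h)$ and $\Lambda'\in P(h^{-1},g)$.

\begin{proposition}\label{Sgh}
We have $\Sigma(\rho,\overline{\rho'})\neq0$ and
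\begin{equation}\label{Sformula}
S^{g,h}_{\Lambda,\Lambda'}=\Big(\frac{h^\vee}{k+h^\vee}\Big)^{r/2}\,
\frac{\Sigma(\Lambda+\rho,\overline{\Lambda'+\rho'})}{\Sigma(\rho,\overline{\rho'})}.
\end{equation}
\end{proposition}

\begin{proof}
Let $E_2=-\frac1{12}+2\sum_{n\geq1}nq^n/(1-q^n)$. Since $x\in\ft$ is fixed by $g$ and $h$, Zhu's recursion \cite{Z,DLM} gives
\[
\sum_{n\geq0}\frac{(2\pi i)^n}{n!}F_{L(\Lambda)}(x[-1]^n\mathbf 1,h_\Lambda,\tau)
=\exp\big(-2\pi^2k(x,x)E_2(\tau)\big)\ch_\Lambda(x,\tau)
\]
(compare \cite{Mi}). Apply Theorem \ref{modular} term by term, and use
\[
E_2(\sigma\tau)=(c\tau+d)^2E_2(\tau)-c(c\tau+d)/2\pi i.
\]
We find that the functions $\ch$ transform under $|_{0,k}\sigma$ with the constants $\sigma_{M,N}$.

In particular the functions $\ch_\Lambda|_{0,k}\sigma$ span a finite-dimensional space. On a subgroup of finite index they equal $e(m_\Lambda\sigma\tau)\Theta_{\Lambda+\rho}/\Theta_\rho$. If $m_\Lambda\neq0$, the functions $e(m_\Lambda\sigma\tau)$ with distinct $-d/c$ have distinct essential singularities and are linearly independent. Hence $m_\Lambda=0$, and in the same way $m_{\Lambda'}=0$.

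Put $\ell=k+h^\vee$. Multiplying the transformation law of $\ch_\Lambda$ by that of Lemma \ref{denominator} gives
\[
\Theta_{\Lambda+\rho}(x/\tau,-1/\tau)=C(-i\tau)^{r/2}e\big(\ell(x,x)/2\tau\big)\sum_{\Lambda'}S^{g,h}_{\Lambda,\Lambda'}\Theta'_{\Lambda'+\rho'}(x,\tau).
\]
The weights $\Lambda'+\rho'$ lie in the interior of the fundamental alcove of level $\ell$. So the exponent $\nu=\overline{\Lambda'+\rho'}$ occurs on the right only in $\Theta'_{\Lambda'+\rho'}$, and only for $w=1$. Comparison with (\ref{poisson}) gives
\[
C_0\,\ell^{-r/2}\,\Sigma(\Lambda+\rho,\overline{\Lambda'+\rho'})=C\,S^{g,h}_{\Lambda,\Lambda'}.
\]
The same comparison in Lemma \ref{denominator} gives $C_0(h^\vee)^{-r/2}\Sigma(\rho,\overline{\rho'})=C$. Dividing the two equations proves (\ref{Sformula}).
\end{proof}

\section{The module category of an inner orbifold}

Now $V$ is any strongly rational vertex operator algebra. An automorphism is \emph{inner} if it lies in the group generated by the $e^{a(0)}$, $a\in V_1$.

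The Lie algebra $V_1$ is reductive \cite{DM}. By \cite{Ma}, a Cartan subalgebra is spanned by a positive definite even lattice $L$ with $V_L\subset V$. The elements of $L$ act semisimply with integral eigenvalues on every $V$-module. In particular the roots are integral on $L$, so the center of $V_1$ is spanned by elements of $L$. We can therefore fix a compact group $K$, the product of a simply connected group and a torus, with the following properties. Its Lie algebra is a real form of $V_1$, and the zero modes integrate to a representation $\pi_M$ of $K$ on every $V$-module $M$.

For $a\in i\,\mathrm{Lie}(K)$ write $e(a)=\exp(2\pi ia)\in K$. Let $T=e(\R L)$, a maximal torus, and let $\Pi$ be the kernel of $e:\R L\to T$. The kernel $Z$ of $\pi_V$ is finite and central, because $\R L$ acts faithfully on $V_L$. The group $K/Z$ is maximal compact in the group of inner automorphisms. So every finite group of inner automorphisms is conjugate to one of the form
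\[
G=\Gamma/Z,\qquad Z\subset\Gamma\subset K .
\]

\subsection{Splitting off a twisted double}

Let $\tilde\cT=\bigoplus_{\gamma\in\Gamma}\cT_{\gamma Z}$ be the pullback of $\cT(G)$ to a $\Gamma$-crossed braided category, and let $\cD=\tilde\cT^\Gamma$. An object of $\cD$ is a sum $X=\bigoplus X_\gamma$ of twisted modules with a compatible action $\phi$ of $\Gamma$. By Theorem \ref{crossed}, the double braiding on $X_\gamma\otimes Y_\delta$ is induced by
\begin{equation}\label{double}
\big(\phi(\gamma\delta\gamma^{-1})\boxtimes\phi(\gamma)\big)\cR^2 .
\end{equation}
Zero modes commute with module maps and act as derivations of all intertwining operators. Hence $M\mapsto(M,\pi_M)$, placed in degree $1$, is a braided embedding $\cC_V\to\cD$.

Let $\cP_\Gamma\subset\tilde\cT$ be the full subcategory of those $X$ for which $(1\boxtimes\pi_M(\gamma))\cR^2$ induces the identity of $X_\gamma\otimes M$ for all $\gamma\in\Gamma$ and $M\in\cC_V$. By the hexagon axioms, and since each $\pi_M$ is a homomorphism, it is a $\Gamma$-stable fusion subcategory. Its formation commutes with passing to subgroups that contain $Z$. By transport of structure it also commutes with conjugation in $K$.

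\begin{lemma}\label{split}
(1) The category $\cP_\Gamma$ has exactly one simple object $P_\gamma$ in each degree, and $P_\gamma\otimes P_\delta\cong P_{\gamma\delta}$. If $\gamma=e(a)$, then $P_\gamma\cong V^a$.

(2) There is a braided equivalence $\cD\simeq\cC_V\boxtimes\cZ(\cP_\Gamma)$.

(3) If $\Gamma\subset T$ and $\gamma=e(a)\in\Gamma$ with $a\in\R L$, then the object $(V^a,\pi_V)$ of degree $\gamma$ has self-braiding $e(\kappa(a))$.
\end{lemma}

\begin{proof}
(1) We first show that $V^a$, placed in degree $\gamma=e(a)$, lies in $\cP_\Gamma$. For this we may assume $\Gamma=\langle\gamma\rangle Z$. Put $U=V^G$. Then $a\in U_1$ and $e(a(0))=1$ on $U$. The module induced from the simple current $U^a$ is simple and maps nontrivially to $V^a$, so $V^a\cong V\boxtimes_UU^a$. Hence $V^a\otimes M\cong U^a\boxtimes_UM$.

Let $N$ be an irreducible $U$-submodule of $M$, and let $\theta=e(L(0))$ be the twist of $\cC_U$. By Proposition \ref{li}, $\cR^2$ acts on $U^a\boxtimes_UN\cong N^a$ as
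\[
\theta_{N^a}\theta_N^{-1}\theta_{U^a}^{-1}=e(-a(0))|_N=\pi_M(\gamma)^{-1}|_N .
\]
So $V^a\in\cP_\Gamma$. Since $e$ maps onto $K$, the grading of $\cP_\Gamma$ is faithful. Its trivial component is the M\"uger center of $\cC_V$, which is trivial. Thus every component has Frobenius--Perron dimension $1$.

(2) By (\ref{double}), the centralizer of $\cC_V$ in $\cD$ is $(\cP_\Gamma)^\Gamma$. M\"uger's factorization theorem gives $\cD\simeq\cC_V\boxtimes(\cP_\Gamma)^\Gamma$. For a faithfully graded crossed braided category with trivial neutral component, the crossed braiding identifies the equivariantization with the center. For both facts see \cite{DGNO}.

(3) We may enlarge $\Gamma$ so that it contains $e(a/2)$. Put $U=V^G$. The module $V^a$ is induced from $U^a$, on which $\pi_V(\Gamma)$ is trivial. So the self-braiding equals that of $U^a$ in $\cC_U$. The simple current $U^{a/2}$ has categorical dimension $\pm1$, so its square $U^a$ has dimension $1$. The self-braiding of $U^a$ therefore equals its twist $e(\kappa(a))$.
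\end{proof}

If $a\in\Pi$, then $V^a\cong V$ by (1). Hence $\kappa(\Pi)\subset\Z$. For $z=e(a)\in Z$ with $a\in\R L$, let $J_z$ be the untwisted module $V^a$. By (1), $z\mapsto J_z$ is a well defined homomorphism to the group of simple currents. Proposition \ref{li} gives
\begin{equation}\label{shift}
\pi_{J_z}(e(b))=e(-\langle a,b\rangle)\,\pi_V(e(b))\quad(b\in\R L),\qquad\text{so that}\quad\langle a,\Pi\rangle\subset\Z .
\end{equation}
Let $I_z\in\cD$ be $(V,\pi_V)$ placed in degree $z$. Put $E_z^V=J_z\otimes I_z$, which is $(J_z,\pi_{J_z})$ placed in degree $z$. Its underlying object is $P_z$. So $z\mapsto E_z^V$ is a homomorphism to the group of invertible objects of $\cZ(\cP_\Gamma)$, and $I_z=J_z^{-1}\boxtimes E_z^V$.

\begin{lemma}\label{descend}
The self-braiding of $E^V_{e(a)}$ is $e(-\kappa(a))$, and there is an equivalence of ribbon categories
\[
\cC_{V^G}\simeq\big(\cC_V\boxtimes\cZ(\cP_\Gamma)\big)\cond\{J_z^{-1}\boxtimes E_z^V\mid z\in Z\}.
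\]
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{shift}) and Lemma \ref{split}(3) applied to the subgroup $Z$.

The action map $\mu$ of a $\delta$-twisted module satisfies $\mu(\delta\boxtimes1)\cR^2=\mu$. So by (\ref{double}) the double braiding of $I_z$ with $(X,\phi)$ is $\phi(z)$. The centralizer $\cD_0$ of the $I_z$ thus consists of the objects on which $Z$ acts trivially. Reducing degrees modulo $Z$ gives a braided tensor functor $\cD_0\to\cT(G)^G\simeq\cC_{V^G}$. Its right adjoint sends $X$ to $\bigoplus_{\gamma\in\Gamma}X_{\gamma Z}$. This adjoint is exact and faithful, and it sends the unit to $\bigoplus_zI_z$. The target is therefore the category of modules over this algebra in $\cD_0$ \cite[Proposition 6.1]{BN}.

It remains to compare twists. The twist of $\cC_{V^G}$ corresponds to the operator $\phi(\gamma)e(L(0))$ on $X_\gamma$. This operator is defined on all of $\cD$, and it is the usual twist on $\cC_V$. By the balancing identity and (\ref{double}), it is multiplicative on $\cC_V\boxtimes\cZ(\cP_\Gamma)$. In an object of $\cZ(\cP_\Gamma)$, the part of degree $\gamma=e(a)$ has the form $V^a\otimes W$ with $\phi(\gamma)=\pi_V(\gamma)\otimes f$. There the operator is $e(\kappa(a))f$. By Lemma \ref{split}(3) this is the half-braiding with $P_\gamma$, which is the standard twist of a twisted double.
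\end{proof}

\subsection{Determination of the cocycle}

We use group cohomology with Borel measurable cochains. For compact Lie groups and $n\geq1$ there is a natural isomorphism $H^n_{\rm Bor}(K,U(1))\cong H^{n+1}(BK,\Z)$ \cite{Wi}. For our $K$ we have $H^3(BK,\Z)=0$, and restriction to $T$ identifies $H^4(BK,\Z)$ with the Weyl-invariant integral quadratic forms on $\Pi$ (see \cite{He}). The class given by $\kappa$ is the \emph{level} of $V$.

Choose an integral bilinear form $B$ on $\Pi$ with $B(a,a)=\kappa(a)$. Choose also a Borel section $x\mapsto\hat x$ of $e:\R L\to T$ with $\hat1=0$. On $T$ the level is represented by
\begin{equation}\label{torus}
\omega(x,y,w)=e\big(B(\hat x,\ \hat y+\hat w-\widehat{yw})\big).
\end{equation}
Indeed, the Bockstein of (\ref{torus}) is $B$ applied to the cup square of the class of the extension $\Pi\to\R L\to T$. So (\ref{torus}) extends to a normalized Borel $3$-cocycle on $K$, unique up to coboundary. We fix such an extension $\omega$.

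\begin{lemma}\label{Ez}
For each $z\in Z$ there is a unique Borel function $\epsilon_z:K\to U(1)$ such that $E_z=(z,\epsilon_z)$ satisfies (\ref{center}) and has finite order. Moreover $E_zE_{z'}=E_{zz'}$ and $\epsilon_z(z)=e(-\kappa(\hat z))$.
\end{lemma}

\begin{proof}
The function $\omega_z$ is a Borel $2$-cocycle on $K$. Since $H^3(BK,\Z)=0$, some Borel $\epsilon$ satisfies (\ref{center}). It is unique up to a character of $K$. On $T$ we have $\omega_z(x,y)=e(B(\hat z,\hat x+\hat y-\widehat{xy}))$. Hence
\begin{equation}\label{eps}
\epsilon(x)=e\big(B(\hat z,\hat x)+\mu(\hat x)\big)\qquad(x\in T)
\end{equation}
for some $\mu\in\Hom(\Pi,\Z)$. Call $\mu+\langle\hat z,\cdot\rangle$ the \emph{charge} of $(z,\epsilon)$. It is integral on $\Pi$ by (\ref{shift}). It is additive under products, by (\ref{center}) and $B(a,b)+B(b,a)=\langle a,b\rangle$.

A positive power of $(z,\epsilon)$ is a character of $K$, so the charge vanishes on the coroots. It is therefore the weight of a character of $K$. Dividing by that character, we obtain a unique pair $E_z$ of charge zero. These pairs form a group isomorphic to $Z$, and every pair of finite order has charge zero. Finally (\ref{eps}) gives $\epsilon_z(z)=e(\kappa(\hat z)-\langle\hat z,\hat z\rangle)=e(-\kappa(\hat z))$.
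\end{proof}

We use the same letters for the restrictions of $\omega$ and $E_z$ to $\Gamma$.

\begin{theorem}\label{category}
Let $V$ be strongly rational, and let $G=\Gamma/Z$ be a finite group of inner automorphisms. There is an equivalence of modular tensor categories
\[
\cC_{V^G}\simeq\big(\cC_V\boxtimes\cZ(\Vect_\Gamma^\omega)\big)\cond\{J_z^{-1}\boxtimes E_z\mid z\in Z\}.
\]
\end{theorem}

\begin{proof}
Consider pairs $(\cP,E)$ of the following kind. The category $\cP$ is a pointed fusion category with group of simple objects $\Gamma$, and $z\mapsto E_z$ is a homomorphism from $Z$ to the invertible objects of $\cZ(\cP)$, with $E_z$ of degree $z$. Two pairs are equivalent if a degree-preserving monoidal equivalence matches the classes of the $E_z$. A pair is described by a cocycle and by functions $\epsilon_z$ subject to (\ref{center}). These conditions are multiplicative, so the equivalence classes form an abelian group $\mathcal H(\Gamma)$. By Lemma \ref{descend}, it suffices to show that
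\[
d_\Gamma=[\cP_\Gamma,E^V]\cdot[\Vect_\Gamma^\omega,E]^{-1}\in\mathcal H(\Gamma)
\]
is trivial.

\emph{Step 1: $d_\Gamma$ comes from a unique class $\nu_G\in H^3(G,\C^\times)$.}
Inflating a cocycle and taking all $\epsilon_z=1$ defines a homomorphism $H^3(G,\C^\times)\to\mathcal H(\Gamma)$. Conversely, let $(\cP,E)$ be a pair in which all $E_z$ have trivial self-braiding. The modules in $\cP$ over the commutative algebra $\bigoplus_zE_z$ form a pointed category $\Vect_G^\nu$. The free module functor is monoidal, covers $\Gamma\to G$, and takes each $E_z$ to the unit object with its trivial half-braiding. So $(\cP,E)$ is equivalent to the inflation of $\nu$. Applied to an inflated pair, this construction returns the original class. Thus $H^3(G,\C^\times)$ is identified with the subgroup of pairs with trivial self-braidings. By Lemmas \ref{descend} and \ref{Ez}, $d_\Gamma$ lies in this subgroup.

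\emph{Step 2: the classes $\nu_G$ are compatible with inclusions and conjugations in $K/Z$.}
The pairs $(\cP_\Gamma,E^V)$ are compatible with both by construction. The pairs $(\Vect_\Gamma^\omega,E)$ are restrictions of one pair on $K$, regarded as an abstract group. Conjugation by the object $x$ of $\Vect_K^\omega$ is a monoidal equivalence $\Vect_\Gamma^\omega\to\Vect_{x\Gamma x^{-1}}^\omega$. It preserves each $E_z$, because $E_z$ lies in the center of $\Vect_K^\omega$. The uniqueness in Step 1 now gives the claim.

\emph{Step 3: the pullback of $\nu_G$ to a cyclic subgroup of $\Gamma$ is trivial.}
By Step 2 we may assume that $\Gamma=\langle\gamma\rangle Z\subset T$. Let $\gamma$ have order $n$. The class of a $3$-cocycle $\varpi$ on $\langle\gamma\rangle$ is determined by $\prod_{j=0}^{n-1}\varpi(\gamma,\gamma^j,\gamma)$. By (\ref{center}), this product equals $\epsilon(\gamma)^n$ for any central object $(\gamma,\epsilon)$. For $\cP_\Gamma$ it is $e(n\kappa(\hat\gamma))$, by Lemma \ref{split}(3). For $\omega$ we may take $\epsilon(x)=e(B(\hat\gamma,\hat x))$, which gives the same value.

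By Steps 2 and 3, Lemma \ref{detect} in the appendix applies. It shows that every $\nu_G$ is trivial.
\end{proof}

\section{Fusion rules}

We begin with the affine orbifolds. We index their irreducible modules by $G$-orbits $\sa,\ssb,\ldots$ of labels, as in Theorem \ref{crossed}(3).

\begin{theorem}\label{affine}
Let $\fg$ be a simple Lie algebra, $k$ a positive integer and $G$ any finite subgroup of $\Aut(\fg)$. The $S$-matrix of $L_{\fg}(k,0)^G$ is
\begin{equation}\label{main}
S_{\sa,\ssb}=\frac1{|G|}\sum\chi(h_\Lambda^{-1})\,\psi(g_{\Lambda'})
\Big(\frac{h^\vee}{k+h^\vee}\Big)^{r/2}
\frac{\Sigma(\Lambda+\rho,\overline{\Lambda'+\rho'})}{\Sigma(\rho,\overline{\rho'})}.
\end{equation}
The sum is over all $(g,L(\Lambda),\chi)\in\sa$ and $(h^{-1},L(\Lambda'),\psi)\in\ssb$ such that $gh=hg$, $\Lambda\in P(g,h)$ and $\Lambda'\in P(h^{-1},g)$. In each term, $r$ is the rank of $\fg^{\langle g,h\rangle}$ and $\Sigma$ is the finite sum (\ref{Sigma}) for the pair $(g,h)$. The fusion rules are
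\[
N_{\sa,\ssb}^{\ssc}=\sum_{\sd}\frac{S_{\sa,\sd}S_{\ssb,\sd}\overline{S_{\ssc,\sd}}}{S_{0,\sd}} .
\]
\end{theorem}

\begin{proof}
Let $v\in V^G$. We have $M=\bigoplus_\chi W_\chi\otimes M_\chi$, and the orbit of $(g,M,\chi)$ has $[G:G_M]$ elements. By orthogonality of characters, the trace function of the module $\sa$ is
\[
\frac1{|G|}\sum_{(g,L(\Lambda),\chi)\in\sa}\ \sum_{h\in G_{L(\Lambda)}}\chi(h_\Lambda^{-1})F_{L(\Lambda)}(v,h_\Lambda,\tau).
\]
Replace $\tau$ by $-1/\tau$ and apply Proposition \ref{Sgh}. Then substitute
\[
F_{L(\Lambda')}(v,g_{\Lambda'},\tau)=\sum_\psi\psi(g_{\Lambda'})F_{L(\Lambda')_\psi}(v,1,\tau).
\]
The coefficient of the trace function of $\ssb$ is (\ref{main}). Theorem \ref{verlinde} for $V^G$ finishes the proof.
\end{proof}

\begin{remark}
For $G=1$, (\ref{main}) is the Kac--Peterson formula. At the other extreme, let $g,h$ generate a Klein four group in $\Aut(sl_2)$. Then $r=0$, the set $P(g,h)$ is empty for odd $k$ and has one element for even $k$, and (\ref{Sformula}) equals $1$. For $k=2$ the orbifold is $L(\frac12,0)^{\otimes3}$, and this accounts for the entries $\pm\frac14$ between modules from different twisted sectors.
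\end{remark}

Next let $V$ and $G=\Gamma/Z$ be as in Section 4. Let $M$ be an irreducible $V$-module and $D$ an irreducible $D^\omega(\Gamma)$-module. Call $(M,D)$ \emph{admissible} if the double braiding of $E_z$ with $D$ is the scalar $\pi_M(z)^{-1}$ for all $z\in Z$.

\begin{theorem}\label{inner}
Each admissible pair defines a $V^G$-module $[M,D]$, and every irreducible $V^G$-module is a summand of one of these. We have
\begin{gather*}
[M,D]\boxtimes[N,D_1]=\bigoplus_{P,D_2}N_{M,N}^{P}N_{D,D_1}^{D_2}\,[P,D_2],\\
\dim\Hom([M,D],[N,D_1])=\#\{z\in Z\mid N\cong J_z^{-1}\boxtimes M,\ D_1\cong E_z\otimes D\}.
\end{gather*}
In particular, if $Z$ acts freely on the admissible pairs, then its orbits parametrize the irreducible $V^G$-modules and the first formula gives all fusion rules.
\end{theorem}

\begin{proof}
The admissible pairs are the simple objects that centralize all $J_z^{-1}\boxtimes E_z$. Let $[M,D]$ be the free module on $M\boxtimes D$ in Theorem \ref{category}. The free module functor is monoidal and is left adjoint to the forgetful functor, which gives all the assertions.
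\end{proof}

When $Z$ has fixed points, the fusion rules of the summands are still determined by Theorem \ref{category}. For affine $V$ they are given numerically by Theorem \ref{affine}.

Finally let $V=V_{L_2}$. Then $K=SU(2)$, $Z=\{\pm1\}$ and $J=J_{-1}=V_{L_2+\alpha/2}$. For a representation $\chi$ of $\Gamma$ put $V_\chi=\Hom_\Gamma(\chi,V\oplus J)$.

A \emph{pole} is a $K$-conjugate $p$ of $\alpha$ whose stabilizer $G_p$ is nontrivial. This stabilizer is cyclic, of order $n=n_p$, and is generated by the image of $e(p/2n)$. We have $V^{G_p}=V_{\Z np}$. For $j\in\Z/2n^2\Z$ put
\[
U(p,j)=V_{\Z np+jp/2n},\qquad\gamma(p,j)=e(-jp/2n)\in\Gamma,
\]
and regard $U(p,j)$ as a $V^G$-module. Let $\chi_p(m)$ be the multiplicity of the eigenvalue $e(m/2n)$ of $e(p/2n)$ in $\chi$. Proposition \ref{li} and the decomposition $V\oplus J=\bigoplus_{\chi\in\mathrm{Irr}\,\Gamma}\chi\otimes V_\chi$ give
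\begin{equation}\label{branch}
P_{\gamma(p,j)}=\bigoplus_{m\bmod n}U(p,j+2nm),\qquad
U(p,nm)=\bigoplus_{\chi\in\mathrm{Irr}\,\Gamma}\chi_p(m)V_\chi .
\end{equation}

\begin{theorem}\label{rankone}
Let $G$ be any finite subgroup of $SO(3)$. The category of $V_{L_2}^G$-modules is equivalent to the centralizer of $E_{-1}$ in $\cZ(\Vect_\Gamma^\omega)$, and $\omega$ generates $H^3(\Gamma,\C^\times)$. The irreducible modules are the $V_\chi$ with $\chi$ irreducible and the $U(p,j)$ with $n_p\nmid j$. The only isomorphisms among them come from $U(p,j)\cong U(gp,j)\cong U(-p,-j)$, $g\in G$. The fusion rules are given by (\ref{branch}) and
\begin{align}
V_\chi\boxtimes V_\psi&=V_{\chi\otimes\psi},\label{f1}\\
V_\chi\boxtimes U(p,j)&=\bigoplus_{m\bmod2n_p}\chi_p(m)\,U(p,j+n_pm),\label{f2}\\
U(p,j)\boxtimes U(p',l)&=\bigoplus_{s\in G_p\backslash Gp'}
\begin{cases}U(p,j\pm l)&\text{if }s=\pm p,\\ P_{\gamma(p,j)\gamma(s,l)}&\text{otherwise.}\end{cases}\label{f3}
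\end{align}
\end{theorem}

\begin{proof}
Every $Z$-orbit of admissible pairs contains exactly one pair $(V,D)$. So $D\mapsto[V,D]$ is the stated equivalence. Since $\kappa(\alpha)=1$, the level generates $H^4(BSU(2),\Z)$. Its restriction generates $H^4(\Gamma,\Z)$, by the Gysin sequence for the free action of $\Gamma$ on $S^3$.

By Lemma \ref{split}, the irreducible twisted modules are the $P_\gamma$, $\gamma\in\Gamma$, and $G$ permutes them by conjugation. If $\gamma(p,j)\neq\pm1$, its stabilizer is $G_p$. The classification now follows from Theorem \ref{crossed}(3) and (\ref{branch}).

\emph{Proof of (\ref{f1}):} For irreducible $\chi$, the module $V_\chi$ corresponds to the equivariant object $M\otimes\chi^*$. Here $M=V$ or $M=J$ according as $-1$ acts on $\chi$ by $1$ or $-1$. The formula holds because $M\mapsto(M,\pi_M)$ is monoidal.

\emph{Proof of (\ref{f2}):} Since $(\Ind_H^GX)^G=X^H$, restriction from $V^H$ to $V^G$ corresponds to induction of equivariant objects. So $U(p,j)$ corresponds to $\Ind_{G_p}^GX(p,j)$, where $X(p,j)$ is $P_{\gamma(p,j)}$ with a $G_p$-equivariant structure. The $G_p$-invariants of $M\otimes\chi^*$ form the $V_{\Z np}$-module $\bigoplus_m\chi_p(m)V_{\Z np+mp/2}$. Now use $Y\otimes\Ind X\cong\Ind(Y\otimes X)$ and the fusion rules of $V_{\Z np}$.

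\emph{Proof of (\ref{f3}):} By Mackey's formula, the product corresponds to
\[
\bigoplus_{s\in G_p\backslash Gp'}\Ind_{G_p\cap G_s}^G\big(X(p,j)\otimes X(s,l)\big).
\]
If $s=\pm p$, the term is given by the fusion rules of $V_{\Z np}$. Otherwise $G_p\cap G_s=1$, and the term is the whole twisted module $P_{\gamma(p,j)}\otimes P_{\gamma(s,l)}\cong P_{\gamma(p,j)\gamma(s,l)}$.
\end{proof}

\begin{remark}
The first assertion is the description of $V_{L_2}^G$ by a generalized twisted double conjectured in \cite{MN}. For $A_4$, $S_4$ and $A_5$ the theorem gives $21$, $28$ and $37$ irreducible modules. As an example, let $G=A_5$ and let $p,p'$ be poles of orders $5$ and $3$. Then
\[
U(p,1)\boxtimes U(p,1)=U(p,2)\oplus U(p,0)\oplus\bigoplus_{m=0}^4U(p,1+10m)\oplus\bigoplus_{m=0}^2U(p',1+6m).
\]
\end{remark}

\begin{remark}
For $G=A_4$ and a suitable pole $p$ of order $3$, the modules $W_{\sigma,1}^0$ and $W_{\sigma,2}^0$ of \cite{DJJJY} are $U(p,1)$ and $U(p,-2)$. Formula (\ref{f3}) gives
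\[
W_{\sigma,1}^0\boxtimes W_{\sigma,2}^0=W_{\sigma^2,2}^0\oplus W_{\sigma^2,2}^1\oplus W_{\sigma^2,2}^2\oplus W_{\sigma^2,1}^0 .
\]
So the second subscript of the last summand in (5.17) of the arXiv version of \cite{DJJJY} should be $1$.
\end{remark}

\section{Appendix}

The transfer argument below is Feshbach's method for comparing a compact group with its finite subgroups \cite{F1,F2}. Put $\bar K=K/Z$ and $\bar T=T/Z$.

\begin{lemma}\label{detect}
Suppose that classes $\nu_G\in H^3(G,\C^\times)$ are given for the finite subgroups $G\subset\bar K$, compatibly with inclusions and conjugations. Suppose that their pullbacks to the finite cyclic subgroups of $K$ are trivial. Then all $\nu_G$ are trivial.
\end{lemma}

\begin{proof}
Fix a prime $p$. Replace $\nu_G$ by its $p$-part, regarded as a class in $H^4(G,\Z_p)$ with coefficients in the $p$-adic integers. Let $W_p$ be a Sylow $p$-subgroup of the Weyl group $W$, and let $N$ be its preimage in the normalizer of $\bar T$.

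Let $\bar T_\infty$ be the torsion subgroup of $\bar T$. The quotient $\bar T/\bar T_\infty$ is a $\Q$-vector space, so finite groups have no higher cohomology with coefficients in it. Hence $N$ has a subgroup $N_\infty$ that is an extension of $W_p$ by $\bar T_\infty$, and every finite subgroup of $N$ is conjugate into $N_\infty$. The map $B\bar T_\infty\to B\bar T$ is an isomorphism on mod $p$ homology, and therefore so is $BN_\infty\to BN$. Also $N_\infty$ is an increasing union of finite groups. Milnor's exact sequence now gives a class $\nu_N\in H^4(BN,\Z_p)$ that restricts to $\nu_F$ for every finite $F\subset N$.

Let $\mu\in H^4(B\bar K,\Z_p)$ be the transfer of $\nu_N$. For a finite $G\subset\bar K$, choose a $G$-CW structure on $\bar K/N$. The stabilizer $G_c$ of a cell $c$ is conjugate into $N$. The double coset formula (\cite{F1}, \cite[IV.6]{LMS}), with $c$ running over the orbits of cells, gives
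\[
\mu|_G=\sum_c(-1)^{\dim c}\,\mathrm{cor}_{G_c}^G\,\nu_{G_c}=\sum_c(-1)^{\dim c}[G:G_c]\,\nu_G=[W:W_p]\,\nu_G .
\]
The last step holds because $\bar K/N$ has Euler characteristic $[W:W_p]$. This number is a unit in $\Z_p$, so it remains to prove $\mu=0$.

The pullback of $\mu$ to $BT$ is a $\Z_p$-valued quadratic form $f$ on $\Pi$. For primitive $a\in\Pi$, its restriction to the cyclic group generated by $e(a/p^n)$ is $f(a)\bmod p^n$. This vanishes for all $n$ by hypothesis, so $f=0$. Since $T\to\bar T$ is a finite covering, $\mu$ also vanishes on $B\bar T$.

Finally, $H^4(B\bar K,\Z_p)\to H^4(B\bar T,\Z_p)$ is injective. Indeed, in the Serre spectral sequence of $\bar K/\bar T\to B\bar T\to B\bar K$, a differential into bidegree $(4,0)$ starts in bidegree $(2,1)$, $(1,2)$ or $(0,3)$. These groups vanish, because $\bar K/\bar T$ has no odd cohomology and $B\bar K$ is simply connected. Hence $\mu=0$.
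\end{proof}

\begin{thebibliography}{DJJJY}
\small
\bibitem[BFS]{BFS} L. Birke, J. Fuchs and C. Schweigert, Symmetry breaking boundary conditions and WZW orbifolds, arXiv:hep-th/9905038.
\bibitem[BN]{BN} A. Brugui\`eres and S. Natale, Exact sequences of tensor categories, \emph{Int. Math. Res. Not.} (2011).
\bibitem[CD]{CD} A. Cappelli and G. D'Appollonio, Boundary states of $c=1$ and $3/2$ rational conformal field theories, \emph{JHEP} (2002).
\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} 295 (2024).
\bibitem[DVVV]{DVVV} R. Dijkgraaf, C. Vafa, E. Verlinde and H. Verlinde, The operator algebra of orbifold models, \emph{Comm. Math. Phys.} 123 (1989).
\bibitem[DW]{DW} R. Dijkgraaf and E. Witten, Topological gauge theories and group cohomology, \emph{Comm. Math. Phys.} 129 (1990).
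\bibitem[DJJJY]{DJJJY} C. Dong, C. Jiang, Q. Jiang, X. Jiao and N. Yu, Fusion rules for the vertex operator algebra $V_{L_2}^{A_4}$, arXiv:1310.7235.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized moonshine, \emph{Comm. Math. Phys.} 214 (2000).
\bibitem[DL]{DL} C. Dong and X. Lin, Twisted Verlinde formula for vertex operator algebras, arXiv:2310.15563.
\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} 9 (2015).
\bibitem[DM]{DM} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, \emph{Int. Math. Res. Not.} (2004).
\bibitem[DNR]{DNR} C. Dong, S.-H. Ng and L. Ren, Orbifolds and minimal modular extensions, arXiv:2108.05225.
\bibitem[DRX1]{DRX1} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv. Math.} 321 (2017).
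\bibitem[DRX2]{DRX2} C. Dong, L. Ren and F. Xu, $S$-matrix in orbifold theory, \emph{J. Algebra} 568 (2021).
\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, On braided fusion categories I, \emph{Selecta Math.} 16 (2010).
\bibitem[F1]{F1} M. Feshbach, The transfer and compact Lie groups, \emph{Trans. Amer. Math. Soc.} 251 (1979).
\bibitem[F2]{F2} M. Feshbach, The Segal conjecture for compact Lie groups, \emph{Topology} 26 (1987).
\bibitem[FRS]{FRS} J. Fuchs, U. Ray and C. Schweigert, Some automorphisms of generalized Kac--Moody algebras, \emph{J. Algebra} 191 (1997).
\bibitem[FSS]{FSS} J. Fuchs, A. N. Schellekens and C. Schweigert, From Dynkin diagram symmetries to fixed point structures, \emph{Comm. Math. Phys.} 180 (1996).
\bibitem[GRa]{GRa} T. Gannon and B. Rayhaun, Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.
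\bibitem[GRi]{GRi} T. Gannon and A. Riesen, Orbifolds of pointed vertex operator algebras I, arXiv:2410.00809.
\bibitem[He]{He} A. Henriques, The classification of chiral WZW models by $H^4_+(BG,\Z)$, \emph{Contemp. Math.} 695 (2017).
\bibitem[H]{H} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture; Rigidity and modularity of vertex tensor categories, \emph{Commun. Contemp. Math.} 10 (2008).
\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[KT]{KT} V. Kac and I. Todorov, Affine orbifolds and rational conformal field theory extensions of $W_{1+\infty}$, \emph{Comm. Math. Phys.} 190 (1997).
\bibitem[Ki]{Ki} A. Kirillov, Jr., Modular categories and orbifold models, \emph{Comm. Math. Phys.} 229 (2002).
\bibitem[LMS]{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
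\bibitem[L1]{L1} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} 193 (1996).
\bibitem[L2]{L2} H. Li, The physics superselection principle in vertex operator algebra theory, \emph{J. Algebra} 196 (1997).
\bibitem[Lia]{Lia} J. Liao, Fusion rules for $V_{L_2}^{S_4}$, arXiv:2601.01771.
\bibitem[Ma]{Ma} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, in \emph{Conformal field theory, automorphic forms and related topics}, Springer, 2014.
\bibitem[MN]{MN} G. Mason and S.-H. Ng, Generalized twisted quantum doubles of a finite group and rational orbifolds, arXiv:1703.06489; Modular quasi-Hopf algebras and groups with one involution, arXiv:2203.05500.
\bibitem[Mc1]{Mc1} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \emph{Comm. Math. Phys.} 383 (2021).
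\bibitem[Mc2]{Mc2} R. McRae, On rationality for $C_2$-cofinite vertex operator algebras, arXiv:2108.01898.
\bibitem[Mi]{Mi} M. Miyamoto, A modular invariance on the theta functions defined on vertex operator algebras, \emph{Duke Math. J.} 101 (2000).
\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[Wa]{Wa} B. Wang, Representations and fusion rules for the orbifold vertex operator algebras $L_{\widehat{sl_2}}(k,0)^{\Z_3}$, arXiv:2001.04275.
\bibitem[Wi]{Wi} D. Wigner, Algebraic cohomology of topological groups, \emph{Trans. Amer. Math. Soc.} 178 (1973).
\bibitem[WZ]{WZ} L. Wu and L. Zhang, Representations of vertex operator algebras $V_{L_2}^{S_4}$ and $V_{L_2}^{A_5}$, arXiv:1603.01797.
\bibitem[X]{X} S. Xu, $C_2$-cofiniteness and rationality of the icosahedral orbifold $V_{L_2}^{A_5}$, arXiv:2608.13872.
\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996).
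\end{thebibliography}

\end{document}
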